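# EDGEWORTH EXPANSIONS UNDER WEAK DEPENDENCE WITHOUT A MARKOV CONDITION

Claude

*Autonomous unpublished manuscript*

We study how much of the Edgeworth theory for stationary time series survives when the approximate Markov condition of Götze and Hipp is removed. We assume only moments, exponential mixing and a conditional Cramér condition. Smooth functions of sample means, including studentized means with a fixed number of lags, then have a one-term expansion with error $O(n^{-1+\varepsilon})$ under absolute regularity. Under $\psi$-mixing, and so under $m$-dependence, they have a two-term expansion with error $O(n^{-3/2+\varepsilon})$. *The exponent $3/2$ is optimal*: the expansions of the sample mean and of Student's statistic can fail beyond it for a 1-dependent sequence whose mixed moments all coincide with those of an i.i.d. sequence. The main tool is a bound of order $n^{-1+\varepsilon}$ on characteristic functions away from the origin, obtained from Riesz products of shifted samples.

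**1. Introduction.** Claims of higher-order accuracy for tests and bootstrap intervals rest on Edgeworth expansions (EEs). For time series, the general tool is the theorem of Götze and Hipp (1983), cited below as [GH]. Lahiri (2010), cited as [L], extended their theory to studentized statistics and obtained EEs of every order.

Besides moments, mixing and a conditional Cramér condition, both papers assume an approximate Markov property, condition (A.5) of [L]. It requires conditional distributions given *both* past and future to be determined by nearby variables, up to an exponentially small error. In practice it is verified by exhibiting a Markov chain or a sequence of innovations behind the data. This leaves open whether higher-order asymptotics is a consequence of weak dependence or of that extra structure. We show that the first terms of the EE follow from weak dependence and that the later ones do not. For $m$-dependent and $\psi$-mixing sequences we locate the boundary.

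To see the difficulty, let $\{X_j\}$ be stationary in $\mathbb R^d$, and put $S_n=X_1+\dots+X_n$, $\iota=\sqrt{-1}$ and $f_n(t)=E\exp(\iota t'S_n)$. An EE requires $f_n(t)$ to be small for $t$ away from zero. The Markov property factorizes $f_n(t)$ conditionally into many terms of modulus less than one. Mixing only compares variables that are separated by a gap, and $S_n$ has no gap. At a fixed frequency one cannot create a gap by deleting a summand, since this changes the phase by an amount of order one. The problem is present even for 1-dependent sequences.

Our main result concerns the standardized version $T_n$ of a smooth function of $S_n/n$. Write $\Phi$ and $\phi$ for the standard normal distribution function and density. Under exponential $\beta$-mixing we prove

$$P(T_n\le x)=\Phi(x)+n^{-1/2}p_1(x)\phi(x)+O(n^{-1+\varepsilon}),\tag{1.1}$$

and under exponential $\psi$-mixing we prove

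$$P(T_n\le x)=\Phi(x)+\{n^{-1/2}p_1(x)+n^{-1}p_2(x)\}\phi(x)+O(n^{-3/2+\varepsilon}),\tag{1.2}$$

uniformly in $x$. No Markov property or representation by innovations is assumed. We also construct 1-dependent sequences for which no approximation computed from moments improves on the exponent in (1.2). The construction applies to the lag-window statistics of [L] and shows that they, too, need not have EEs of all orders.

The proof exploits the fact that the windows $(j,n+j]$ all have the same law. We reweight the process so that the sums over many windows have nearly the same phase. A bias $f_n(t)$ in each window then accumulates to roughly $nf_n(t)$, and positivity of the weight forces this to be at most $n^{\varepsilon}$. Keeping the sums themselves close together gains a further factor $n^{-1/2}$ under $\psi$-mixing.

Section 2 contains the assumptions, Section 3 the expansions, and Section 4 the lower bound. The Fourier estimates are stated in Section 5, and all proofs are in Section 6.

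We close with some comments on earlier work. The framework of [GH] underlies Lahiri (1993, 2007) and the bootstrap results of Götze and Künsch (1996) and Hall and Horowitz (1996). Fernando and Liverani (2021) use spectral assumptions on transfer operators, and Dolgopyat and Hafouta (2023) treat Markov chains. For $m$-dependent sums, Rhee (1985) assumes that $f_n$ is small away from zero, while Heinrich (1987) and Götze and Hipp (1989) treat finite-range functions of independent variables. For Bernoulli shifts, Jirak, Wu and Zhao (2021) characterize the validity of the one-term EE through the high-frequency behavior of $f_n$. Expansions for smooth test functions need no Markov property; see [GH] and Rotar (2007). For distribution functions under exponential mixing alone, the classical result is the normal approximation of Tikhomirov (1980), with error $n^{-1/2}(\log n)^c$; see the discussion in Lahiri and Sun (2009).

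Several ingredients below are borrowed. Lemma 6.1 uses Tikhomirov's telescoping method. Bounding a sum of Fourier coefficients by a nonnegative Riesz product is the idea behind Sidon's theorem on lacunary series [Zygmund (1959)]. Our counterexample uses signed hard-core sums as in Shearer (1985), whose connection with 1-dependence is discussed by Holroyd and Liggett (2016). Its hidden constraint resembles the parity constructions of Benjamini, Kozma and Romik (2006).

**2. Theoretical framework and assumptions.** Let $\{X_j\}_{j\in\mathbb Z}$ be strictly stationary in $\mathbb R^d$ with mean $\mu$. Intervals of indices are intervals of integers, and $S(I)=\sum_{j\in I}X_j$. Let $P_g$ be the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j>g}$, and let $P_g^\circ$ be the product of their laws. The usual mixing coefficients [Bradley (2005)] can be written as

$$\beta(g)=\sup_A|P_g(A)-P^\circ_g(A)|,\qquad \psi(g)=\sup_A|P_g(A)/P_g^\circ(A)-1|,$$

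with $0/0=1$. Define also

$$\gamma_g(t)=E\big|E\{e^{\iota t'S_g}\mid X_j:j\notin(0,g]\}\big|.$$

This function is continuous in $t$ and nonincreasing in $g$.

ASSUMPTIONS.

(C.1) $E|X_1|^p<\infty$ for every $p$.

(C.2) $\beta(g)=O(e^{-cg})$ for some $c>0$.

(C.3) For every $\delta>0$, $\sup_{|t|\ge\delta}\gamma_g(t)\to0$ as $g\to\infty$.

(C.4) The function $H:\mathbb R^d\to\mathbb R$ is measurable, is infinitely differentiable near $\mu$, and has $\nabla H(\mu)\ne0$.

For the two-term EE we strengthen (C.2) to

(C.2)′ $\psi(g)=O(e^{-cg})$ as $g\to\infty$, for some $c>0$.

Every $m$-dependent sequence satisfies (C.2)′. Assumption (C.3) is the conditional Cramér condition. It involves no rate, and it holds whenever conditional densities exist.

PROPOSITION 2.1. *Assume* (C.2). *If, for some $r$, the conditional law of $S_r$ given $\{X_j:j\notin(0,r]\}$ is almost surely absolutely continuous, then* (C.3) *holds.*

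**3. Main results.**

3.1. *Definition of the EE.* Under (C.1) and (C.2), the covariance inequality, applied across the largest gap, shows that joint cumulants of the $X_j$ decay exponentially in the diameter of the index set. Hence the $r$th cumulant tensor of $S_n$, $r\ge2$, equals

$$n\kappa_r+\kappa_r'+O(e^{-c_rn}),\tag{3.1}$$

and $E|S_n-n\mu|^p=O(n^{p/2})$ for every $p$.

The matrix $\Sigma=\kappa_2$ is nonsingular. Indeed, if $\Sigma v=0$ with $v\neq0$, then $\operatorname{Var}(v'S_g)$ is bounded. For a small fixed $\delta$ and all $g$ this gives $\gamma_g(\delta v)\ge|f_g(\delta v)|\ge1/2$, contrary to (C.3). Put

$$T_n=n^{1/2}\{H(S_n/n)-H(\mu)\}/\tau,\qquad \tau^2=\nabla H(\mu)'\Sigma\nabla H(\mu).$$

Let $\phi_\Sigma(y)\{1+n^{-1/2}P_1(y)+n^{-1}P_2(y)\}$ be the formal Edgeworth density of $n^{-1/2}(S_n-n\mu)$ built from (3.1). By the change of variables in Lemma 2.1 of Bhattacharya and Ghosh (1978), its integral over the region $\{T_n\le x\}$ is

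$$\Phi(x)+\{n^{-1/2}p_1(x)+n^{-1}p_2(x)\}\phi(x)+O(n^{-3/2})\tag{3.2}$$

uniformly in $x$, for polynomials $p_1,p_2$ not depending on $n$. This defines $p_1$ and $p_2$.

3.2. *Main results.*

THEOREM 3.1. *Assume* (C.1)–(C.4), *and let $\varepsilon>0$.*

(a) *The expansion* (1.1) *holds uniformly in $x\in\mathbb R$.*

(b) *If* (C.2)′ *holds, then* (1.2) *holds uniformly in $x\in\mathbb R$.*

We say that a real sequence $\{\xi_j\}$ *has conditional densities* if, for each finite set $I$, the conditional law of $(\xi_j)_{j\in I}$ given the remaining variables is almost surely absolutely continuous. Fix $\ell\ge0$ and weights $w_1,\dots,w_\ell$, and put

$$\hat\tau_n^2=n^{-1}\sum_{j=1}^n\Big(\xi_j^2+2\sum_{k=1}^\ell w_k\xi_j\xi_{j+k}\Big)-\Big(1+2\sum_{k=1}^\ell w_k\Big)\bar\xi_n^2 .$$

COROLLARY 3.2. *Let $\{\xi_j\}$ be stationary, satisfy* (C.1) *and* (C.2), *and have conditional densities. Suppose that the probability limit $\tau_0^2$ of $\hat\tau_n^2$ is positive, and let $\tau_\infty^2=\lim n\operatorname{Var}\bar\xi_n$. Then Theorem 3.1 applies to*

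$$T_n=(\tau_0/\tau_\infty)\,n^{1/2}(\bar\xi_n-E\xi_1)/\hat\tau_n .$$

The statistic may be defined arbitrarily when $\hat\tau_n^2\le0$. For $\ell$-dependent data and $w_k=1$, we have $\tau_0=\tau_\infty$. Thus (1.2) holds for the studentized mean of *every* stationary $\ell$-dependent sequence with all moments and conditional densities.

**4. Failure of the later terms.** We now use the studentization of [L], in which the number of lags may grow. Let $0\le\ell=\ell_n\le n^{1/2}$, let the weights $w_{kn}$ be uniformly bounded, and put

$$\hat c(k)=n^{-1}\sum_{j=1}^{n-k}(\xi_j-\bar\xi_n)(\xi_{j+k}-\bar\xi_n),$$

$$T_n=n^{1/2}\bar\xi_n\Big/\max\Big\{\hat c(0)+2\sum_{k=1}^{\ell}w_{kn}\hat c(k),\,n^{-1}\Big\}^{1/2}.\tag{4.1}$$

For $\ell=0$ this is Student's statistic.

THEOREM 4.1. *Let $T_n$ be given by* (4.1), *or let $T_n=n^{1/2}\bar\xi_n$ and $\ell=0$. Let $a_n\to\infty$. There is a centered i.i.d. sequence $\{\xi_j^\circ\}$ with all moments finite that has the following property. For every sequence of functions $\Gamma_n$, there is a stationary 1-dependent sequence $\{\xi_j\}$ such that*

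(i) *all mixed moments of $\{\xi_j\}$ equal those of $\{\xi^\circ_j\}$;*

(ii) *$\{\xi_j\}$ has conditional densities;*

(iii) $\displaystyle\limsup_{n\to\infty}\,a_n\,n^{3/2}(1+\ell)^{1/2}\sup_x|P(T_n\le x)-\Gamma_n(x)|=\infty$.

An EE of any order is determined by moments, so it can be taken as $\Gamma_n$. With $\ell=0$, the example satisfies the hypotheses of Theorem 3.1(b). Hence the exponent $3/2$ there is optimal, both for the mean and for Student's statistic. With $\ell\to\infty$, the example shows that the conclusion of Theorem 3.1 of [L] can fail at high orders for 1-dependent data with conditional densities.

REMARK 4.1. Two questions are not settled here. Under (C.2) alone, the optimal exponent lies between $1$ and $3/2$, and we do not determine it. Also, our positive results are for a fixed number of lags; for $\ell\to\infty$ we prove only the lower bound.

**5. Fourier bounds for sums.** Fix a Schwartz probability density $F$ on $\mathbb R^d$ whose Fourier transform vanishes outside the unit ball. The next theorem takes the place of the Markov factorization.

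THEOREM 5.1. *Assume* (C.1)–(C.3), *with $\mu=0$.*

(a) *For each $\varepsilon>0$, $|f_n(t)|\le C(e^{-cn|t|^2}+n^{-1+\varepsilon})$ for all $n$ and $t$.*

(b) *Let $0<\eta<1/100$. Put $g=\lceil n^{1/2}\rceil$, or, if* (C.2)′ *holds, $g=\lceil n^{3\eta}\rceil$. With $W=g^{1/2}n^{2\eta}$,*

$$\sup_{x\in\mathbb R^d,\ |t|\ge n^{-\eta}}\Big|E\,e^{\iota t'S_n}F\Big(\frac{S_n-x}{W}\Big)\Big|\le C\Big(\frac W{\sqrt n}\Big)^dW\,n^{-1+(d+4)\eta}.$$

The exponent $1$ in (a) is optimal even under 1-dependence; see the end of Section 6.5.

**6. Proofs.** We prove Theorem 5.1 first, and then the results of Sections 2–4.

6.1. *Notation and preliminaries.* Take $\mu=0$ and $H(0)=0$. The letters $C,c$ denote positive constants. A quantity is *negligible*, and is denoted by $\omega$, if it is $O(n^{-A})$ uniformly in the variables at hand, where $A$ can be made arbitrarily large by adjusting fixed orders of expansion and cutoff constants.

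Suppose that $h$ depends on the variables in $r$ intervals, separated by gaps of at least $g$ sites. Let $E^\circ$ denote expectation when these $r$ groups are made independent. For bounded $r$ and large $g$,

$$|Eh-E^\circ h|\le C\beta(g)\|h\|_\infty,\qquad |Eh-E^\circ h|\le C\psi(g)E^\circ|h|,\tag{6.1}$$

the second bound holding under (C.2)′. We call an application of (6.1) *decoupling*.

Let $\kappa_{j,N}(t)$ be the $j$th cumulant of $t'S_N$. For a large integer $s$, let $\Psi_N$ be the signed measure with Fourier transform

$$\hat\Psi_N(t)=e^{-\kappa_{2,N}(t)/2}\sum_{r=0}^s\frac1{r!}\Big\{\sum_{j=3}^s\frac{\iota^j\kappa_{j,N}(t)}{j!}\Big\}^r .$$

By (3.1), for large $N$ we have $|\hat\Psi_N(t)|\le Ce^{-cN|t|^2}$. Moreover, the density of $\Psi_N$ is the normal density with covariance $\operatorname{Var}S_N$, multiplied by $1+O(N^{-1/2}(1+|y|/\sqrt N)^C)$.

LEMMA 6.1. *Given $\kappa,A>0$, for $s$ large enough,*

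$$\sup_{|t|\le N^{-\kappa}}|f_N(t)-\hat\Psi_N(t)|=O(N^{-A}).$$

PROOF. Put $Y_j=t'X_j$ for $j\in(0,N]$ and $Y_j=0$ otherwise. Let $h=\lceil\log^2N\rceil$ and $\delta=N^{-\kappa/2}$. A sum of $O(h)$ of the $Y_j$ has every $L^q$ norm $O(\delta)$. For an interval $J$ of length $O(h)$, let $J^r$ be its $rh$-neighborhood. For $u\in[0,1]$ put

$$e_J=\exp\Big(\iota u\sum_{j\notin J}Y_j\Big),\qquad \varphi_J(u)=Ee_J,\qquad \zeta_r=\exp\Big(\iota u\sum_{j\in J^r\setminus J^{r-1}}Y_j\Big)-1,$$

and let $\varphi(u)=f_N(ut)$. For any fixed $p$,

$$e_J=\sum_{r=1}^p\zeta_1\cdots\zeta_{r-1}e_{J^r}+\zeta_1\cdots\zeta_pe_{J^p}.$$

If $V$ depends only on the variables in $J$ and has bounded second moment, mixing therefore gives

$$EVe_J=\sum_{r=1}^pE(V\zeta_1\cdots\zeta_{r-1})\,\varphi_{J^r}+O(\delta^p).\tag{6.2}$$

Take $V=\exp(\iota u\sum_{j\in J}Y_j)-1$. Then (6.2) expresses $\varphi_J-\varphi$ through the $\varphi_{J^r}$, with coefficients $O(\delta)$. Substituting this identity into itself $p$ times gives $\varphi_J=c_J\varphi+O(\delta^p)$, where $c_J$ is a polynomial in the coefficients of (6.2).

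Next take $J=\{j\}$ and $V=\iota Y_je^{\iota uY_j}$, and sum over $j$. We obtain $\varphi'=a\varphi+\mathcal R$ with $\mathcal R=O(N\delta^p)$. Here $a$ is a sum of $O(N)$ products of coefficients from (6.2), so $a^{(j)}=O(N\delta^j)$. It follows that $\mathcal R^{(j)}=O(N^{j+1})$. Interpolating between $\mathcal R$ and $\mathcal R^{(2j)}$ gives $\mathcal R^{(j)}(0)=O(N^{j+1}\delta^{p/2})$.

Near zero, $(\log\varphi)'=a+\mathcal R/\varphi$. Choosing first $s$ and then $p$ large, Taylor's formula yields $a=Q'+O(N^{-A})$ on $[0,1]$, where

$$Q(u)=\sum_{j=2}^s\kappa_{j,N}(t)(\iota u)^j/j!.$$

By (3.1), $\operatorname{Re}Q'\le0$. Solving the differential equation gives $f_N(t)=e^{Q(1)}+O(N^{-A})$. Finally,

$$|e^{Q(1)}-\hat\Psi_N(t)|\le C(N|t|^3)^{s+1}e^{-cN|t|^2}=O(N^{-(s+1)/2}).\qquad\square$$

Fix a smooth, even, nonzero function $\Theta\ge0$ supported in the ball of radius $1/3$. For $N^\kappa\le\Delta\le N^{1/2-\kappa}$, put $q(a)=E\Theta((S_N-a)/\Delta)$. By Fourier inversion and Lemma 6.1, $q(a)$ equals the corresponding integral against $\Psi_N$, up to $O(N^{-A})$. This has three consequences. First,

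$$\sup_aP(|S_N-a|\le\Delta)\le C(\Delta/\sqrt N)^d.\tag{6.3}$$

Second, integrate in $a$ over $|a|\le N$ and use moments beyond that range. For each $A$ there is then a $B$ with

$$P(|S_N|^2>BN\log N)=O(N^{-A}).\tag{6.4}$$

Third, for fixed $B$ and $C_1$, uniformly in $|a|^2\le2BN\log N$ and $|a-a'|\le C_1\Delta$,

$$q(a)\ge N^{-C},\qquad q(a')/q(a)\to1.\tag{6.5}$$

LEMMA 6.2. *As $n\to\infty$, $\gamma:=\sup\{\gamma_g(t):|t|\ge n^{-\eta},\ g\ge n^{3\eta}\}\to0$.*

PROOF. For $|t|\ge\delta$, use (C.3). For $n^{-\eta}\le|t|<\delta$, let $N=\lceil B|t|^{-2}\rceil$. For fixed $B,r$ and large $n$, we have $N+2r\le g$. Delete $r$ summands at each end of $S_{N+2r}$ and decouple. By Lemma 6.1,

$$\gamma_g(t)\le\gamma_{N+2r}(t)\le2\delta E|S_r|+C\beta(r)+Ce^{-cB}+C/N .$$

Choose $B$ and $r$ large, and then $\delta$ small. $\square$

6.2. *Proof of the result from Section 5.* Fix $\eta\in(0,1/100)$ and a frequency $|t|\ge n^{-\eta}$. Fix an integer $k$ so large that

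$$48k^{\eta-1}\le(3k)^{2\eta-1}.\tag{6.6}$$

Constants $C_k$ may depend on $k$, but not on the exponent $A$ implicit in $\omega$. We work with a gap length $g\ge n^{3\eta}$ in one of two settings.

- In the *global* setting, $F_x\equiv1$ and $\Delta=\infty$.
- In the *local* setting, $\Delta=g^{1/2}n^\eta$, $W=\Delta n^\eta$ and $F_x=F((\cdot-x)/W)$.

Let $\mu_m$ be the law of $(X_1,\dots,X_m)$. For $y\in(\mathbb R^d)^m$, let $\sigma(y)$ be the sum of its $m$ entries. A *test of length* $m\le n/3$ is a measurable complex function $u(y,z)$ of two such vectors. Its *marginals* are the functions $\int|u(y,z)|\mu_m(dz)$ and $\int|u(y,z)|\mu_m(dy)$. Its *mass* is $\|u\|=\iint|u|\,d\mu_m\,d\mu_m$. Put

$$L=(X_j)_{j\in(0,m]},\qquad R=(X_j)_{j\in(n,n+m]},\qquad Z_j=S((j,n+j]),\qquad Z=Z_0,$$

$$\Lambda_x(u)=E\{u(L,R)e^{\iota t'Z}F_x(Z)\}.$$

Let $\mathcal U(m,\Delta,K)$ consist of the tests of length $m$ that have both marginals at most 1, vanish when $|\sigma(y)-\sigma(z)|>\Delta$, and satisfy $|u|\le e^K$. We say that this class *has bound* $(\mathcal N,e)$ if

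$$|\Lambda_x(u)|\le\mathcal N\|u\|^\eta+e\qquad\text{for all its members and all }x.$$

In every application, $\mathcal N$ is bounded by a constant independent of $n$.

Choose $c_0>0$ such that $\beta(g)e^{c_0g}$ decays exponentially. Call $K$ *allowed* if $K\le c_0g$; under (C.2)′, every $K$ is allowed. Each integrand that we decouple below is $O(e^K)$ for an allowed $K$, and under (C.2)′ it also has $E^\circ|h|=O(1)$. By (6.1), all decoupling errors are negligible.

In the local setting, take a Schwartz function $G$ whose Fourier transform equals 1 on the unit ball and vanishes outside the ball of radius 2. Since $F*G=F$,

$$F_x(Z+D)=\int F_{x+W\theta}(Z)\,G(\theta+D/W)\,d\theta.\tag{6.7}$$

The following lemma is the main step. It shows that shortening the tests by a factor of about $k$ improves the bound by almost the same factor.

LEMMA 6.3. *Let $M=k(m+g)\le n/3$ and $K\ge2\log^2n$, and let $K'=k(K+1)$ be allowed. If $\mathcal U(M,3k\Delta,K')$ has bound $(\mathcal N,e)$, then, for large $n$, $\mathcal U(m,\Delta,K)$ has bound $(24k^{\eta-1}\mathcal N,\ C_k(e+\omega))$.*

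PROOF. Let $u\in\mathcal U(m,\Delta,K)$, and put $s=\|u\|\le1$ and $v=u/4$.

*Step 1: a coupling that dominates $v$.* The function $\rho_0(y,z)=\{|u(y,z)|+|u(z,y)|\}/4$ has both marginals equal to one function $r_0\le1/2$. Partition $\mathbb R^d$ into cubes of diameter $\Delta$, using a single cell if $\Delta=\infty$. Retain the cubes $I$ with $\mu_m(\sigma\in I)\ge e^{-\log^2n}$. The other cubes have negligible total probability. Summing over retained cubes, put

$$\rho(y,z)=\rho_0(y,z)+\sum_I\frac{1\{\sigma(y),\sigma(z)\in I\}\,(1-r_0(y))(1-r_0(z))}{\int_{\sigma\in I}(1-r_0)\,d\mu_m}.$$

Then $|v|\le\rho\le e^K$, and $\rho$ vanishes when $|\sigma(y)-\sigma(z)|>\Delta$. Its marginals are at most 1, and they equal 1 off a set of negligible measure.

*Step 2: the Riesz product.* Now let $L,R$ have length $M$, and put $o_b=(b-1)(m+g)$. For $1\le b\le k$, let $L_b$ and $R_b$ be the blocks with indices $(o_b,o_b+m]$ and $(n+o_b,n+o_b+m]$. The $g$ sites following $L_b$ form the *$b$th left gap*, and those following $R_b$ form the *$b$th right gap*. Write

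$$Z^b=Z_{o_b},\qquad\rho_b=\rho(L_b,R_b),\qquad V_b=v(L_b,R_b)e^{\iota t'Z^b},\qquad \mathcal P=\prod_b\rho_b .$$

The trigonometric polynomial

$$\prod_{b=1}^k\{\rho_b+\operatorname{Re}(e^{\iota\theta}V_b)\}=\sum_{\epsilon\in\{-1,0,1\}^k}\Pi_\epsilon\,e^{\iota\theta\sum_b\epsilon_b}$$

is nonnegative. Here $\Pi_\epsilon$ has $b$th factor $\bar V_b/2$, $\rho_b$ or $V_b/2$ according as $\epsilon_b=-1$, $0$ or $1$. Each difference $Z^b-Z$ is a function of $(L,R)$. Hence the constant term has the form $Q(L,R)$, and the coefficient of $e^{\iota\theta}$ has the form $U(L,R)e^{\iota t'Z}$. Nonnegativity gives

$$|U|\le Q\le2^k\mathcal P.\tag{6.8}$$

Decoupling the small blocks shows that $\mathcal P$ has marginals at most $1+\omega$. It also shows that $|\Pi_\epsilon|$ has mass at most $s^r+\omega$ when $\epsilon$ has $r$ nonzero entries.

The term $\Pi_\epsilon$ depends on the variables in a gap $I$ only through a factor $e^{\iota at'S(I)}$. The integer $a$, which we call the *charge* of the gap, is

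$$\epsilon_1+\dots+\epsilon_b\ \text{ for the $b$th left gap},\qquad \epsilon_{b+1}+\dots+\epsilon_k\ \text{ for the $b$th right gap}.\tag{6.9}$$

*Step 3: two estimates.* Let $w$ be a test of length $M$ with $|w|\le2^k\mathcal P$, with marginals at most $a\in[1,2^{k+1}]$, and with mass at most $s'+\omega$. Let $\mathcal G$ be the event that all $2k$ gap sums have norm at most $\Delta$. Each gap belongs to $L$ or to $R$. Decoupling $L$ from $R$ and using the moment bounds therefore gives $E\mathcal P1_{\mathcal G^c}=\omega$.

On $\mathcal G\cap\{\mathcal P>0\}$ we have $|Z^b-Z|\le3k\Delta$ for $b\le k+1$. Thus $w1_{\mathcal G}/a\in\mathcal U(M,3k\Delta,K')$, and

$$|\Lambda_x(w)|\le a^{1-\eta}\mathcal N(s')^\eta+C_k(e+\omega).\tag{6.10}$$

Next, replacing $F_x(Z)$ by $F_x(Z^b)$ in $\Lambda_x(w)$ changes it by at most

$$C_kn^{-\eta}\mathcal N(s')^\eta+C_k(e+\omega).\tag{6.11}$$

This is trivial in the global setting. In the local setting, use (6.7) with $D=Z^b-Z$. On $\mathcal G\cap\{\mathcal P>0\}$,

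$$|G(\theta+D/W)-G(\theta)|\le C_kn^{-\eta}(1+|\theta|)^{-d-1}.$$

Applying (6.10) for each $\theta$ and integrating gives (6.11).

*Step 4: evaluation of $\Lambda_x(U)$.* We have $\Lambda_x(U)=\sum E\Pi_\epsilon F_x(Z)$, where the sum is over $\sum_b\epsilon_b=1$. In this step, "small" means at most $o(1)\mathcal Ns^\eta+C_k(e+\omega)$.

Suppose first that $\epsilon_b=1$ is the only nonzero entry. By (6.11), we may replace $F_x(Z)$ by $F_x(Z^b)$ with a small error. The integrand then depends on $L_1,\dots,L_{b-1}$, on the interval $(o_b,n+o_b+m]$, and on $R_{b+1},\dots,R_k$. Decouple these groups and integrate out the outer blocks. Since $\rho$ has marginals 1 off a negligible set, stationarity gives $\Lambda_x(v)/2+\omega$.

Every other term has at least three nonzero entries. Let $b$ be the index of the first one.

- Suppose $\epsilon_b=1$. By (6.9), the $b$th right gap has charge zero. Let $I$ be the right gap at the second nonzero index; it has charge $\pm1$. Replace $F_x(Z)$ by $F_x(Z^b)$.
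- Suppose $\epsilon_b=-1$. The partial sums of $\epsilon$ return to zero at some $b'>b$, so the $b'$th left gap has charge zero. Let $I$ be the $b$th left gap; it has charge $-1$. Replace $F_x(Z)$ by $F_x(Z^{b'+1})$.

In either case, the integrand no longer involves the indicated gap of charge zero. Decouple across that gap. The piece containing $I$ lies entirely in $R$ in the first case, and entirely in $L$ in the second.

We may now replace $e^{\pm\iota t'S(I)}$ by its conditional expectation $\chi$ given the rest of that piece. We have $|\chi|\le1$ and $E|\chi|\le\gamma$, with $\gamma$ as in Lemma 6.2. Undo the decoupling and the shift of $F_x$. Up to a small error, the term has become $\Lambda_x(w)$ for a test satisfying $|w|\le|\Pi_\epsilon||\chi|$. Its mass is at most

$$\min(2\gamma,\ s^3+\omega)\le(2\gamma)^{2/3}s+\omega.$$

By (6.10) and Lemma 6.2, this term is small. Consequently,

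$$|\Lambda_x(U)-k\Lambda_x(u)/8|\le o(1)\mathcal Ns^\eta+C_k(e+\omega).\tag{6.12}$$

*Step 5: an upper bound for $\Lambda_x(U)$.* Consider a term of $Q$ with $\epsilon\ne0$. It has at least two nonzero entries. At the first nonzero index, both the left and the right gap have charge $\pm1$. When integrating this term over $z$, replace the phase of that right gap by its conditional expectation given the other entries of $z$. The resulting function of $y$ has $L^1(\mu_M)$ norm at most $\min(2\gamma,s^2+\omega)$. The same holds with $y$ and $z$ interchanged.

The term with $\epsilon=0$ is $\mathcal P$. By Markov's inequality, each marginal of $Q$ therefore exceeds 2 only on a set of measure at most $C_k(\gamma^{1/2}s+\omega)$.

Let $U'$ equal $U$ when $y$ and $z$ avoid these exceptional sets, and let it be zero otherwise. By (6.8), $U'$ has marginals at most 2, and

$$\|U'\|\le\min\{2,\ (1+s)^k-1+\omega\}\le2ks+\omega,\qquad \|U-U'\|\le C_k(\gamma^{1/2}s+\omega).$$

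Applying (6.10) to both parts gives

$$|\Lambda_x(U)|\le(2k^\eta+o(1))\mathcal Ns^\eta+C_k(e+\omega).$$

Together with (6.12), this proves the lemma. $\square$

In the local setting, Lemma 6.3 widens the tolerance from $\Delta$ to $3k\Delta$. The next lemma restores it at the cost of a factor 2.

LEMMA 6.4. *In the local setting, put $M'=\lceil gn^{3\eta}\rceil$, and let $K+\log^2n$ be allowed. If $\mathcal U(M+g+M',\Delta,K+\log^2n)$ has bound $(\mathcal N,e)$, then $\mathcal U(M,3k\Delta,K)$ has bound $(2\mathcal N,2e+\omega)$.*

PROOF. Let $u$ belong to the latter class. Write the arguments of a longer test as $(y,y',y'')$ and $(z,z',z'')$, with parts of lengths $M,g,M'$. Put $D=\sigma(y)-\sigma(z)$. With $q$ as in (6.5) for $N=M'$, define

$$\tilde u=u(y,z)\,1\{|\sigma(y'')|^2\le BM'\log M'\}\,\frac{\Theta(\{\sigma(z'')-\sigma(y'')-D\}/\Delta)}{q(\sigma(y'')+D)} .$$

By (6.5), $|\tilde u|\le e^{K+\log^2n}$. Integration over $z''$ turns the fraction into 1.

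On the support of $\tilde u$, (6.5) also gives $q(\sigma(y'')+D)\ge(1-o(1))\,q(\sigma(z'')-D)$. Since $\Theta$ is even, integration over $y''$ turns the indicator times the fraction into at most $1+o(1)$. After decoupling, we see that $\tilde u$ has marginals at most 2 and mass at most $\|u\|+\omega$.

In $\Lambda_x(\tilde u)$, the block $z''$ is separated by a gap from all other variables in the integrand. Integrating it out and using (6.4) gives $\Lambda_x(\tilde u)=\Lambda_x(u)+\omega$.

Finally, multiply $\tilde u$ by the indicator of $|\sigma(y')|,|\sigma(z')|\le\Delta/3$. The effect on $\Lambda_x$ is negligible. On the remaining support, the two total sums differ by at most $\Delta$. Half of the resulting test thus belongs to the class in the hypothesis. $\square$

PROOF OF THEOREM 5.1. (a) Use the global setting, with

$$m_0=\lceil n^{3\eta}\rceil,\quad m_{j+1}=2km_j,\qquad K_0=2\log^2n,\quad K_{j+1}=k(K_j+1).$$

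At step $j$ take $g=m_j$. Then $K_{j+1}\le C_kk^j\log^2n$ is allowed. Let $J$ be the last index with $m_J\le n/3$. Decoupling $L$ from $R$ shows that $\mathcal U(m_J,\infty,K_J)$ has bound $(1,\omega)$.

Apply Lemma 6.3 $J$ times. The additive error is multiplied by $C_k^J\le n^{C'}$, where $C'$ does not depend on $A$, so it stays negligible. By (6.6), $\mathcal U(m_0,\infty,K_0)$ has bound $(C(m_0/n)^{1-2\eta},\omega)$. The test $u\equiv1$ gives $|f_n(t)|\le Cn^{-1+5\eta}$ for $|t|\ge n^{-\eta}$. Lemma 6.1 covers the smaller frequencies, and $\eta$ is arbitrary.

(b) Use the local setting with the stated $g$, and put

$$m_0=g,\quad m_{j+1}=k(m_j+g)+g+M',\qquad K_0=2\log^2n,\quad K_{j+1}=k(K_j+1)+\log^2n .$$

For large $n$ we have $M'\le m_1\le2M'$, and $km_j\le m_{j+1}\le3km_j$ for $j\ge1$. Let $J$ be the last index with $m_J\le n/3$. Then $K_J\le C_k(n/M')\log^2n$. This is allowed when $g\ge n^{1/2}$, and it is always allowed under (C.2)′.

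For a test of length $m_J$, write $Z$ as the sum of $\sigma(L)$, $S((m_J+g,n-g])$ and two gap sums. The event that a gap sum exceeds $W$ in norm contributes negligibly to $\Lambda_x(u)$. Off that event,

$$F_x(Z)\le C\{1+|\sigma(L)+S((m_J+g,n-g])-x|/W\}^{-d-1}.$$

Decouple $L$, the middle interval and $R$, and use (6.3). This shows that $\mathcal U(m_J,\Delta,K_J)$ has bound $(C(W/\sqrt n)^d,\omega)$. Now apply Lemmas 6.4 and 6.3 alternately. By (6.6), $\mathcal U(g,\Delta,K_0)$ has bound $(\mathcal N_0,\omega)$ with

$$\mathcal N_0=C(W/\sqrt n)^d(g/n)\,n^{5\eta}.\tag{6.13}$$

It remains to average over the first $g$ shifts. For $j\le g$, the difference $D_j=Z_j-Z$ is a function of the blocks $L,R$ of length $g$. By stationarity and (6.7),

$$g\,Ee^{\iota t'Z}F_x(Z)=\int\Lambda_{x+W\theta}(u_\theta)\,d\theta,\qquad u_\theta=\sum_{j=1}^ge^{\iota t'D_j}G(\theta+D_j/W).\tag{6.14}$$

With negligible error, we may restrict to $\max_j|D_j|\le\Delta$, and then to $|\theta|\le n^\eta$.

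By Fourier inversion of $G$, the test $u_\theta$ is an integral, with bounded total weight, of the sums $U_{\tilde t}=\sum_je^{\iota\tilde t'D_j}$ over $|\tilde t-t|\le2/W$. For every fixed $y$, part (a) gives

$$\int|U_{\tilde t}(y,z)|^2\mu_g(dz)\le2g\sum_{j=0}^{g-1}|f_j(\tilde t)|\le Cgn^{2\eta}.$$

The same bound holds for fixed $z$. Hence the restricted test $u_\theta$, divided by $Cg^{1/2}n^\eta$, belongs to $\mathcal U(g,\Delta,K_0)$. By (6.14),

$$|Ee^{\iota t'Z}F_x(Z)|\le Cg^{-1/2}n^{(d+1)\eta}\mathcal N_0+\omega.$$

Substituting (6.13) completes the proof. $\square$

6.3. *Proof of the result from Section 2.*

PROOF OF PROPOSITION 2.1. Absolute continuity gives $\gamma_r(t)<1$ for $t\ne0$. By the Riemann–Lebesgue lemma and dominated convergence, it also gives $\gamma_r(t)\to0$ as $|t|\to\infty$. In view of monotonicity in $g$ and Dini's theorem on annuli, it suffices to prove that $\gamma_g(t)\to0$ for each $t\ne0$.

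Fix $\delta>0$. By martingale convergence, the conditional expectation defining $\gamma_r(t)$ is within $\delta$ in $L^1$ of the one, say $h$, that uses only the outside variables within some finite distance of $(0,r]$. Also $E|h|\le\gamma_r(t)$.

Take $J$ widely separated translates $I_j$ of $(0,r]$, with corresponding functions $h_j$, and condition on the variables outside their union. Replace the factors $e^{\iota t'S(I_j)}$ by $h_j$ one at a time. Each replacement costs at most $\delta$ in $L^1$. Thus $\lim_g\gamma_g(t)\le E\prod_j|h_j|+J\delta$. Letting the separation grow, mixing gives

$$\lim_g\gamma_g(t)\le\gamma_r(t)^J+J\delta.$$

Let $\delta\to0$ and then $J\to\infty$. $\square$

6.4. *Proofs of the results from Section 3.*

PROOF OF THEOREM 3.1. Take $g$ and $W$ as in Theorem 5.1(b). Let $\nu$ be the law of $S_n$ minus $\Psi_n$, and put $F^y(x)=W^{-d}F((x-y)/W)$. The Fourier transform of $F^y$ is supported in the ball of radius $1/W$. Use Lemma 6.1 for $|t|<n^{-\eta}$, and use Theorem 5.1(b) and the decay of $\hat\Psi_n$ for larger $t$. We obtain $\int F^y\,d\nu=\omega$ and

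$$\sup_{t,y}\Big|\int e^{\iota t'x}F^y(x)\,\nu(dx)\Big|\le Cn^{-d/2}\,W\,n^{-1+(d+4)\eta}.\tag{6.15}$$

Put $\mathcal H(x)=nH(x/n)$ and $\mathcal A=\{\mathcal H\le z\}$. Since $F$ integrates to 1,

$$\nu(\mathcal A)=\int\Big(\int_{\mathcal A}F^y\,d\nu\Big)dy.$$

The region $|y|>n^{1/2+\eta}$ contributes negligibly. For the remaining $y$, the function $F^y$ is negligible outside the ball about $y$ of radius $r=Wn^\eta$. On this ball, $\nabla\mathcal H=\nabla H(0)+o(1)$ and $\nabla^2\mathcal H=O(1/n)$.

If $|\mathcal H(y)-z|>Cr$, the indicator of $\mathcal A$ is constant on the ball, and the inner integral is negligible. The other values of $y$ form a set of volume at most

$$Cr\,n^{(d-1)(1/2+\eta)}.\tag{6.16}$$

Fix such a $y$, and let $v$ be the unit vector along $\nabla\mathcal H(y)$. Within the ball, $\mathcal A$ lies between two slabs $\{v'(x-y)\in I^\pm\}$. The intervals $I^-\subset I^+$ have length $O(r)$, and their lengths differ by $O(r^2/n)$.

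We use Selberg's extremal functions [Vaaler (1985)]. For any bounded interval $I$ and $T>0$, its indicator has an integrable majorant and minorant, each within $2\pi/T$ of it in $L^1$, whose Fourier transforms are supported in $[-T,T]$. With $T=n$, let $\lambda^+$ be the majorant for $I^+$ and $\lambda^-$ the minorant for $I^-$. Then

$$\|\hat\lambda^\pm\|_1\le C\log n,\qquad\int(\lambda^+-\lambda^-)\le Cr^2/n .$$

Sandwich the indicator of $\mathcal A$ between $\lambda^\pm(v'(x-y))$ in the expectation under the law of $S_n$. Use (6.15), and the bound $Cn^{-d/2}$ on the density of $\Psi_n$. This gives

$$\Big|\int_{\mathcal A}F^y\,d\nu\Big|\le Cn^{-d/2}\Big\{Wn^{-1+(d+4)\eta}\log n+\frac{r^2}{nW}\Big\}.$$

Multiplying by (6.16), we conclude that

$$\sup_z|\nu(\mathcal H\le z)|\le C\,g\,n^{-3/2+C_d\eta},$$

where $C_d$ depends only on $d$. For small $\eta$, this is $O(n^{-1+\varepsilon})$ in case (a) and $O(n^{-3/2+\varepsilon})$ in case (b).

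By (3.1), the rescaled density of $\Psi_n$ differs from the density in Section 3.1 by $O(n^{-3/2})$ in $L^1$. The theorem now follows from (3.2). $\square$

PROOF OF COROLLARY 3.2. Take $X_j=(\xi_j,\ \xi_j^2+2\sum_kw_k\xi_j\xi_{j+k})'$ and

$$H(a,b)=(a-E\xi_1)\Big\{b-\Big(1+2\sum_kw_k\Big)a^2\Big\}^{-1/2}.$$

Only (C.3) needs checking. Condition on all $\xi_j$ except $a=\xi_1$ and $b=\xi_{\ell+2}$. This fixes every $X_j$ with $j\notin[1-\ell,\ell+2]$. Up to a constant, the sum over that interval is $(a+b,\ a^2+b^2+c_1a+c_2b)$. Its Jacobian $2(b-a)+c_2-c_1$ is nonzero almost everywhere. The sum therefore has a conditional density, and Proposition 2.1 applies. $\square$

6.5. *Proof of the result from Section 4.*

PROOF OF THEOREM 4.1. Let $p$ be a Schwartz probability density with mean 0 and variance 1 whose Fourier transform is supported in some interval $[-a,a]$. A normalized and rescaled square of the Fourier transform of a real, even $C_c^\infty$ function will do. Then

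$$\int u^re^{\iota\theta u}p(u)\,du=0\qquad(|\theta|>a,\ r=0,1,\dots).\tag{6.17}$$

We construct

$$\xi_j=\sum_{k\ge0}\varepsilon_kU_j^{(k)},\qquad\varepsilon_0=1,\quad\sum_{k\ge1}\varepsilon_k\le1,$$

from *layers* $U^{(k)}$ whose entries all have density $p$. The sequence $\xi^\circ$ is the same sum with all entries independent.

*Step 1: the process.* Let $n_1<n_2<\cdots$, let $c_k=2^{-k-1}$, and let $s_k=\pm1$. On an interval $I$ of length $n_k$, write $Y=\sum_{i<k}\varepsilon_iU^{(i)}$ and $U=U^{(k)}$. We shall choose a function of these two vectors of the form

$$h_k(I)=1_{\mathcal E}(Y)\cos\Big\{\theta_0(Y)+\sum_{j\in I}\theta_j(Y)U_j\Big\},\qquad \theta_j(Y)>a\ \text{ for } j\in I,\ Y\in\mathcal E,\tag{6.18}$$

using the same function on every translate of $I$. For finite $V\subset\mathbb Z$, define

$$D_V^{(k)}=\sum_{\{I_1,\dots,I_r\}}\ \prod_{i=1}^r\frac{s_kc_k}{n_k}h_k(I_i).$$

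The sum is over collections of disjoint intervals of length $n_k$ contained in $V$. The empty collection contributes 1. Clearly $D_V^{(k)}$ factorizes over the maximal intervals of $V$. Moreover,

$$D^{(k)}_V=D^{(k)}_{V\setminus\{j\}}+\frac{s_kc_k}{n_k}\sum_{j\in I\subset V}h_k(I)D^{(k)}_{V\setminus I}.\tag{6.19}$$

If $j$ is an endpoint of a maximal interval, the last sum has at most one term. Since $(1-2c_k/n_k)^{n_k-1}\ge1/2$, induction shows that adding an endpoint multiplies $D^{(k)}$ by a factor within $2c_k/n_k$ of 1. In particular, $D_V^{(k)}>0$. For general $j$ there are at most $n_k$ terms, so

$$|D^{(k)}_V/D^{(k)}_{V\setminus\{j\}}-1|\le2c_k.\tag{6.20}$$

Give layers $0,\dots,k$ on $V$ the density $\prod_{i=1}^kD_V^{(i)}$ with respect to the independent law. By (6.17), integrating out $U_j^{(k)}$ removes every collection that covers $j$. What remains is $D^{(k)}_{V\setminus\{j\}}$, which involves no variable at site $j$. Integrating from the top layer downward shows that these laws are consistent in $V$ and $k$. They are translation invariant, and they factorize across a missing site. They therefore define a stationary 1-dependent process.

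By (6.17), the same integration removes every nonempty collection even in the presence of a polynomial factor. Thus all mixed moments of the layers are those of the independent law. The series for $\xi_j$ converges in every $L^q$, which proves (i).

For a finite set $I\subset V$, (6.20) and $\sum c_k<\infty$ show that the joint density is within a factor $C^{|I|}$ of one that does not involve the sites in $I$. The conditional density of $(U^{(0)}_j)_{j\in I}$ given all other entries is therefore at most $C^{2|I|}\prod_{j\in I}p(u_j)$, uniformly in $V$ and $k$. This bound passes to the infinite array by a monotone class argument, which proves (ii).

*Step 2: the choice of $h_k$.* Write $n=n_k$, $\lambda=1+\ell_n$ and $\varepsilon=\varepsilon_k=\delta_k\lambda^{-1/2}$, with $\delta_k$ to be chosen. Let $P_0$ be the law on $(0,n]$ under which layer $k$ and the higher layers are i.i.d. and independent of the lower layers.

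The variance estimator in (4.1), before truncation, is $\xi'B\xi$ with $B=n^{-1}J\mathcal KJ$. Here $J$ is the centering projection, and $\mathcal K$ is the band matrix of lag weights, with unit diagonal. Thus $\operatorname{tr}B=1+O(\lambda/n)$, and every row of $B$ has norm $O(\sqrt\lambda/n)$. Put

$$q=Y'BY+\varepsilon^2\operatorname{tr}B,\qquad\alpha_j=q^{-1/2}-q^{-3/2}\Big(\sum_iY_i\Big)(BY)_j,$$

$$\tilde T=q^{-1/2}\sum_jY_j+\varepsilon\sum_j\alpha_jU_j .$$

Under $P_0$, the moments of $Y$ and $U$ are those of independent variables with uniformly bounded moments. Hence, uniformly in all earlier choices,

$$q=\operatorname{Var}Y_1+\varepsilon^2+o_p(1),\qquad |Y'BU|+|U'BU-\operatorname{tr}B|=O_p(\sqrt{\lambda/n}).$$

Eighth moments give $\max_j|(BY)_j|=O_p(n^{-7/8}\lambda^{1/2})$. Since $1\le\operatorname{Var}Y_1+\varepsilon^2\le2$ and $\lambda\le2\sqrt n$, the event $\mathcal E=\{q\ge1/2,\ \min_j\alpha_j\ge1/2\}$ has probability tending to 1. Taylor's formula gives

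$$\sqrt n\,T_n(Y+\varepsilon U)=\tilde T+O_p(\varepsilon^2\sqrt\lambda).\tag{6.21}$$

For the unstudentized mean, take $q=\alpha_j=1$; then (6.21) has no remainder.

Set $t=4a/\varepsilon$ and $h_k=1_{\mathcal E}\cos(t\tilde T)$. This has the form (6.18). The remainder in (6.21), multiplied by $t$, is $O_p(\delta_k)$.

Choose $\delta_k$ small, and then choose $n_k$ large, with $a_{n_k}c_k\delta_k\ge k$. Require also that the later $\delta_i$ have a sufficiently small sum. Since $T_n$ is continuous, we can arrange in this way that, for a fixed constant $B_0$,

$$P_0\{\mathcal E,\ |T_n(\xi)|\le B_0,\ t|\sqrt nT_n(\xi)-\tilde T|\le0.02\}\ge0.98 .$$

There are only finitely many choices of $s_1,\dots,s_{k-1}$, so all parameters can be fixed independently of the signs.

*Step 3: the choice of signs.* Let $\chi(x)=\cos(t\sqrt n\,x)1\{|x|\le B_0\}$. By (6.17), $E_0\{\cos^2(t\tilde T)\mid Y\}=1/2$ on $\mathcal E$. Hence $E_0h_k\chi(T_n)\ge1/4$.

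The actual law on $(0,n]$ has density $1+s_kc_kh_k/n$ with respect to $P_0$. It does not depend on later signs, since the later intervals do not fit in $(0,n]$. The two choices of $s_k$ therefore give values of $E\chi(T_n)$ that differ by at least $c_k/(2n)$. The total variation of $\chi$ is $O(t\sqrt n)$. Integrating by parts, the two distribution functions of $T_n$ are at uniform distance at least

$$\frac{c\,c_k}{t\,n^{3/2}}=\frac{c'\,c_k\delta_k}{n^{3/2}\lambda^{1/2}} .$$

One of them is at least half this far from $\Gamma_n$. Choosing that sign, successively for each $k$, proves (iii). $\square$

For the unstudentized mean, the same calculation with $\chi(x)=\cos(t\sqrt n\,x)$ shows that the signs can be chosen to give $|f_{n_k}(t)|\ge c_k/(4n_k)$ at a frequency $t\ge4a$. Since $n_k$ may grow arbitrarily fast, the exponent in Theorem 5.1(a) is optimal.
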